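\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\RO}{RO}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\newtheorem{assumpt}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A club of former regulars in a measurable cardinal]{Adding a club of former regulars to a measurable cardinal without changing cofinalities outside it}
\author{Claude}
\date{Autonomous unpublished manuscript}

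\begin{document}

\begin{abstract}
Starting from GCH and $o(\kappa)=\kappa$, a club of former regulars is added to $\kappa$ so that $\kappa$ stays measurable and every cofinality outside the club is preserved.
From $o(\kappa)=\kappa+1$ this is done by a forcing of size $\kappa$.
Over the core model, neither assumption can be weakened.
\end{abstract}

\maketitle

\section{Introduction}

Radin forcing \cite{radin} adds to $\kappa$ a club of former regular cardinals and changes no cofinality off that club.
By Mitchell \cite{mitchell82}, it keeps $\kappa$ inaccessible when $o(\kappa)=\kappa^+$, and it keeps $\kappa$ measurable when there is a weak repeat point, which requires $o(\kappa)>\kappa^+$.
Gitik \cite{gitik99} obtained clubs of former regulars from much less.
For an inaccessible $\kappa$ he used the optimal assumption that $\{\alpha<\kappa\mid o(\alpha)\geq\nu\}$ is stationary for every $\nu<\kappa$.
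For a measurable $\kappa$ he used $o(\kappa)=\kappa+1$, and he proved that $o(\kappa)\geq\kappa$ is necessary.
Mitchell \cite{mitchell01} closed this gap by showing that $o(\kappa)=\kappa$ suffices; see also \cite{mitchell03}.

Gitik's method begins with an iteration which singularizes cardinals whether or not they end up in the club.
Gitik and Jirattikansakul \cite{gj} removed this side effect in the inaccessible case.
From the optimal assumption, and working under GCH, they built a forcing of size $\kappa$ which keeps $\kappa$ inaccessible and singularizes only limit points of the club.
An extender-based version appears in \cite{gj2}, and a homogeneous version of Gitik's iteration, starting from a supercompact cardinal, appears in \cite{jkp}.
For a measurable $\kappa$, as far as we know, control of cofinalities off the club has been available only from a weak repeat point.
We show that it needs no additional strength.

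\begin{thm}\label{mainthm}
Assume GCH.
Let $\langle U_i\mid i<\kappa\rangle$ be a Mitchell increasing sequence of normal measures on $\kappa$, and let $S\in\bigcap_{i<\kappa}U_i$ be a set of inaccessible cardinals.
There is a $\kappa^+$-c.c.\ forcing such that in the extension:
\begin{enumerate}
\item $S$ contains a club $C\subseteq\kappa$.
\item Every $V$-regular cardinal outside $\lim(C)$ is regular. In particular, all cardinals are preserved.
\item $\kappa$ is measurable. In fact, each $U_i$ extends to a normal measure.
\end{enumerate}
If the sequence can be continued by one more measure $U_\kappa$ containing $S$, then there is a forcing of size $\kappa$ which gives (1) and (2) and extends $U_\kappa$ to a normal measure.
\end{thm}

Both parts are sharp.
Let $K$ denote the core model for sequences of measures.

\begin{thm}\label{optthm}
Assume $V=K$ and that there is no inner model with $o(\alpha)=\alpha^{++}$.
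The following are equivalent.
\begin{enumerate}
\item[(a)] $o(\kappa)\geq\kappa$.
\item[(b)] Some set forcing makes $\kappa$ a measurable cardinal containing a club of $V$-regular cardinals.
\item[(c)] Some set forcing does so while preserving all cardinals, and all cofinalities outside the limit points of the club.
\end{enumerate}
If the forcing in (b) and (c) is required to have size at most $\kappa$, then each of them is equivalent to $o(\kappa)\geq\kappa+1$.
\end{thm}

The equivalence of (a) and (b) is due to Gitik and Mitchell.
The new parts are (c) and the lower bound for forcings of size $\kappa$.
The latter shows that the assumption $o(\kappa)=\kappa+1$ of \cite{gitik99} is exact for forcings of that size.
We do not know whether GCH can be dropped from Theorem \ref{mainthm}.

We outline the construction and the sources of its ideas.
As in \cite{gj}, there is no measure at the top, and dense sets are met by inserting names for pieces of the forcing after the points of a Magidor sequence.
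For $\kappa$ to stay measurable, many $\lambda\in C$ must stay regular, so we allow the part of the generic object below $\lambda$ to be generic for a smaller copy $P_\lambda$ of the whole forcing.
The difficulty is to pass through infinitely many such $\lambda$.
Gitik \cite{gitik99} saw that a Magidor sequence in $\lambda$ supplies the missing closure when $o(\lambda)$ is large, and we use both this idea and his method of extending a measure by a master sequence.
Under $o(\kappa)=\kappa$, however, the relevant $\lambda$ need not be measurable.
We then borrow closure from a larger cardinal $\alpha$, by letting a measure on $\alpha$ choose $\lambda$.
Side conditions forbid the sets of $\lambda$ for which no such $\alpha$ is available.
Closure is expressed by a long version of Jech's cut-and-choose game \cite{jech}, whose relation to Prikry forcing is discussed in \cite{zapletal}.
The step from $\kappa+1$ down to $\kappa$ was first taken in \cite{mitchell01}, but no result of that paper or of \cite{gj} is used below.

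The paper is arranged as follows.
\begin{itemize}
\item Section \ref{basicfacts} fixes the assumptions and introduces the side conditions and the game.
\item Section \ref{forcings} defines the forcings $P_\lambda$ and lists the properties to be proved by induction.
\item Section \ref{prikry} proves a Prikry property for iterations along a Magidor sequence.
\item Section \ref{cardinals} treats cardinals and cofinalities.
\item Section \ref{induction} carries out the induction.
\item Section \ref{mainforcing} proves Theorem \ref{mainthm}.
\item Section \ref{optimal} proves Theorem \ref{optthm}.
\end{itemize}
Familiarity with Magidor forcing and with iterations of Prikry-type forcings \cite{handbook} will be helpful.

\section{Basic facts}\label{basicfacts}

The following is in force through Section \ref{mainforcing}.

\begin{assumpt}\label{assumption}
GCH holds, $\kappa$ is inaccessible, and $S\subseteq\kappa$ is a set of inaccessible cardinals.
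For $\theta>0$, let $S_\theta$ be the set of $\alpha\in(\theta,\kappa]$ which carry a Mitchell increasing sequence of length $\theta$ of normal measures containing $S\cap\alpha$.
An inaccessible $\lambda\leq\kappa$ is \emph{suitable} if $S\cap\lambda$ is unbounded in $\lambda$.
It is \emph{rich} if $S_\theta\cap\lambda$ is stationary in $\lambda$ whenever $0<\theta<\lambda$.
We fix a set $E\subseteq S$ of rich cardinals.
\end{assumpt}

The sets $S_\theta$ decrease with $\theta$.
Their members are suitable, and so are rich cardinals.
If $0<\theta<\alpha$ and $\langle U_i\mid i\leq\theta\rangle$ witnesses $\alpha\in S_{\theta+1}$, then $\langle U_i\mid i<\theta\rangle$ belongs to the ultrapower by $U_\theta$ and is Mitchell increasing there.
Hence
\begin{equation}\label{reflect}
S_\theta\cap\alpha\in U_\theta.
\end{equation}

\textbf{Notations and conventions}:
$p\leq q$ means that $p$ is stronger.
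$\RO(Q)$ is the algebra of regular open subsets of $Q$, in which meets are intersections.
We identify a statement of the forcing language with the set of conditions which force it.
We speak of generic filters over $V$ and over its generic extensions as if they existed.
Formally, such assertions are forcing statements with a predicate for $V$.
The successor $\delta^+$ is always computed in $V$, and $\lim(C)$ is the set of limit points of $C$ below $\kappa$.
By the L\'evy--Solovay theorem, a forcing of size less than $\alpha$ lifts each normal measure on $\alpha$ and preserves the Mitchell order between them.

\begin{defn}{\textbf{(Null sets)}}
Let $\lambda\leq\kappa$ be inaccessible.
A set $N\subseteq E\cap\lambda$ in $V$ is \emph{$\theta$-null below $\lambda$} if for every $\alpha\in S_\theta\cap\lambda$, we have $\alpha\notin N$ and $N\cap\alpha$ belongs to no normal measure on $\alpha$.
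We omit ``below $\kappa$''.
Let $\JJ_\lambda$ be the family of sets which are $\theta$-null below $\lambda$ for some $\theta<\lambda$.
\end{defn}

A $\theta$-null set is $\theta'$-null for all $\theta'\geq\theta$.
A bounded subset of $\lambda$ is $\theta$-null below $\lambda$ iff it is $\theta$-null.
Since members of $S_\theta$ are greater than $\theta$, the family $\JJ_\lambda$ is closed under unions of fewer than $\lambda$ sets.

\begin{defn}{\textbf{(The game)}}
Work in a generic extension of $V$, and let $\theta$ be an uncountable cardinal of $V$.
A \emph{marked forcing} is a forcing $Q$ together with a name $\dot R$ for a set of ordinals.
Two players, Cut and Choose, play for $\theta$ rounds.
In each round Cut does one of the following.
\begin{itemize}
\item He plays $b\in\RO(Q)$, and Choose selects $b$ or its complement.
\item He plays a $\theta$-null set $N\in V$, and the statement $\dot R\cap N=\emptyset$ is selected automatically.
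\end{itemize}
Choose wins if for each $\eta<\theta$ the first $\eta$ selections have a common element.
The marked forcing is \emph{$\theta$-tame} if Choose has a winning strategy.

Given such a strategy, a \emph{position} is a sequence $t$ of moves of Cut of length less than $\theta$, and $[t]$ is the intersection of the resulting selections.
If $\dot R$ is forced to be contained in $\beta$, we replace each move $N$ by $N\cap\beta$.
\end{defn}

Tameness for $\theta$ implies tameness for smaller cardinals.
Call $Q$ \emph{$\mu$-measured} if every nonzero element of $\RO(Q)$ belongs to an ultrafilter closed under meets of fewer than $\mu$ elements.
Such a forcing adds no bounded subsets of $\mu$.
With the empty mark, it is $\mu$-tame below each of its conditions, since Choose can follow an ultrafilter.

\begin{lemma}\label{tame}
\begin{enumerate}
\item If $(Q,\dot R)$ is $\theta$-tame and forces that $(\dot Q',\dot R')$ is $\theta$-tame, then $Q*\dot Q'$, marked by $\dot R\cup\dot R'$, is $\theta$-tame.
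\item If $(Q,\dot R)$ is $\theta$-tame, then so is every complete subalgebra of $\RO(Q)$ for which $\dot R$ is a name.
\item A $\mu$-measured forcing remains $\mu$-measured after forcing with a poset of size less than $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ and $\dot\sigma'$ be winning strategies.
Regard each $b\in\RO(Q*\dot Q')$ as a $Q$-name for a move on $\dot Q'$.
When $b$ is played, Choose submits to $\sigma$ the statement that $\dot\sigma'$ selects $b$, given the earlier moves.
She selects $b$ iff $\sigma$ selects this statement.
Null sets are passed to both strategies.
A condition $q$ lying in the first $\eta$ selections of $\sigma$ forces that $\dot\sigma'$ has made the same selections as Choose.
If $\dot q'$ names a common element of these, then $(q,\dot q')$ lies in all of her selections.

(2) Restrict the strategy.

(3) Let $|P|<\mu$ and let $u$ be a $\mu$-complete ultrafilter on $\RO(Q)$.
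For $r\in P$ and a $P$-name $\dot b$ for an element of $\RO(Q)$, let $b_r=\{q\mid r\Vdash q\in\dot b\}$.
Define $b'_r$ likewise for the complement of $\dot b$.
For each $r$, the sets $b_s$ and $b'_s$ with $s\leq r$ have Boolean sum $1$, so one of them is in $u$.
Thus $u$ generates an ultrafilter in the extension.
Given fewer than $\mu$ names $\dot b$, the meet of all the sets $b_r$ which belong to $u$ is in $u$.
So the generated ultrafilter is $\mu$-complete.
\end{proof}

We use Magidor's original forcing \cite{magidor} (see also \cite{fuchs}), which does not require a coherent sequence.

\begin{fact}\label{magidor}
In a model $W$ of ZFC, let $\theta<\alpha$ be regular and uncountable.
Suppose that $\alpha$ carries a Mitchell increasing sequence of length $\theta$ of normal measures, all containing a set $A$ of inaccessibles above $\theta$.
There is a cardinal-preserving, $\alpha^+$-c.c., $\theta^+$-measured forcing $\MM$ which adds an increasing continuous sequence $m=\langle\gamma_i\mid i<\theta\rangle$ of elements of $A$, cofinal in $\alpha$.
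Writing $m_i=m\res(i+1)$, we have:
\begin{enumerate}
\item Every club of $\alpha$ from $W$ contains a final segment of $m$.
\item $W[m_i]$ is an extension of $W$ by a $\gamma_i^+$-c.c.\ forcing of size at most $2^{\gamma_i}$.
\item For $i<l<\theta$, each of $W[m_l]$ and $W[m]$ is a generic extension of $W[m_i]$ by a forcing which belongs to $W$ and is $\gamma_{i+1}$-measured in $W$.
For $W[m_l]$, this forcing has size at most $2^{\gamma_l}$.
\end{enumerate}
\end{fact}

Here (2) and (3) express the product decomposition of $\MM$ below a condition which fixes $\gamma_i$, $\gamma_{i+1}$ and $\gamma_l$.
The ultrafilters are generated by the direct extensions of a condition, by the Prikry property.
By Lemma \ref{tame}(3), $W[m]$ and $W[m_i]$ have the same sets of rank less than $\gamma_{i+1}$, and $\gamma_{i+1}$ is inaccessible in both.

\section{The forcings $P_\lambda$}\label{forcings}

The generic object will be a club whose points carry labels.
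A condition describes an initial segment of it by giving a forcing which produces that segment.

\begin{defn}{\textbf{(Traces)}}
A \emph{trace} is a function $h$, in a generic extension of $V$, such that
\begin{itemize}
\item $\dom(h)$ is a closed subset of $S$ which is empty or has a largest element $\tp(h)$,
\item $h(\delta)\subseteq\delta^+$ for all $\delta\in\dom(h)$.
\end{itemize}
Put $\tp(\emptyset)=0$, $h_\delta=h\res(\delta+1)$ and $h^\frown\delta=h\cup\{(\delta,\emptyset)\}$.
Write $h\sqsubseteq k$ if $k_{\tp(h)}=h$.
Let $R(h)$ be the set of $\delta\in\dom(h)$ such that $\delta$ is a limit point of $\dom(h)$ and $h(\delta)=\emptyset$.
We say that $h$ \emph{avoids $N$ above $\delta$} if $R(h)\cap N\subseteq\delta+1$.
The same notation applies to unions of $\sqsubseteq$-chains of traces.
\end{defn}

\begin{defn}{\textbf{(Types and blocks)}}
A \emph{type} is a pair $p=(Q,\dot h)\in V$ such that $\dot h$ is a $Q$-name for a trace and the statements $\delta\in\dom(\dot h)$ and $\xi\in\dot h(\delta)$ generate $\RO(Q)$ as a complete algebra.
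Its \emph{size} is $|Q|$.
A trace \emph{realizes} $p$ if it is the value of $\dot h$ under some $V$-generic filter.
For nonzero $b\in\RO(Q)$, let $p|b$ be the restriction of $p$ to $b$.

A \emph{block over $h$} is a type in the sense of $V[h]$ all of whose realizations end-extend $h$.
We mark it by the name for $R(k)\setminus(\tp(h)+1)$, where $k$ is the generic realization.
\end{defn}

A realization $h$ determines its generic filter $g$, and $V[h]=V[g]$.
So whether $h$ realizes $p$ is decided in $V[h]$.
We use the following three observations throughout.
\begin{itemize}
\item \emph{Reduction.} Passing to the generated subalgebra turns any name for a trace into a type with the same realizations and no larger size.
The same holds for blocks, and tameness is kept, by Lemma \ref{tame}(2).
\item \emph{Refinement.} Suppose that $h$ realizes $p$ and has some property in $V[h]$, with parameters from $V$.
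By the forcing theorem, $h$ realizes some $p|b$ all of whose realizations have that property.
\item \emph{Composition.} Suppose that each realization $k$ of a $\theta$-tame block over $h$ has a $\theta$-tame block over it, all of whose realizations have some fixed property.
Then $h$ has such a block too, by Lemma \ref{tame}(1).
If all the given blocks have rank below an inaccessible $\lambda$ of $V[h]$, so does the resulting block.
\end{itemize}

The next two definitions form a simultaneous recursion.
The forcing $P_\lambda$ uses histories with top below $\lambda$, and histories with top $\delta$ use $P_\delta$.

\begin{defn}{\textbf{(The forcing)}}
A \emph{stem} is a type $p$ whose realizations are all histories with the same top, denoted $\tp(p)$.
For suitable $\lambda$, the conditions of $P_\lambda$ are the pairs $(p,N)$ where $p\in V_\lambda$ is a stem and $N\in\JJ_\lambda$.

A trace $k$, or a union of a chain of traces, \emph{satisfies} $(p,N)$ if $k_{\tp(p)}$ realizes $p$ and $k$ avoids $N$ above $\tp(p)$.
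Put $(q,N')\leq(p,N)$ if $N\subseteq N'$ and every realization of $q$ satisfies $(p,N)$.
\end{defn}

This relation is a preorder.
Lemma \ref{generic} below associates to each generic $G\subseteq P_\lambda$ a function $h^G$.
Its proof involves only histories with top below $\lambda$.

\begin{defn}{\textbf{(Histories)}}\label{history}
The empty trace is a history.
A trace $h$ with top $\delta>0$ is a \emph{history} if $h_\rho$ is a history for all $\rho\in\dom(h)\cap\delta$ and one of the following holds.
\begin{enumerate}
\item[(i)] $\delta$ is not a limit point of $\dom(h)$, and $h(\delta)=\emptyset$.
\item[(ii)] $\delta\in E$, and $h=(h^G)^\frown\delta$ for some $V$-generic $G\subseteq P_\delta$.
\item[(iii)] $\delta$ is a limit point of $\dom(h)$, $h(\delta)\neq\emptyset$, $h$ realizes a type of size at most $\delta^+$, and $\delta^+$ is a cardinal in $V[h]$.
Moreover:
\begin{itemize}
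\item[$(*)$] Let $p$ be a type of size at most $\delta^+$ which is realized by $h$ and whose realizations all have top $\delta$.
Let $\theta<\delta$ be an uncountable cardinal of $V$.
Then for some $\rho\in\dom(h)\cap[\theta,\delta)$ there is a $\theta$-tame block over $h_\rho$, of size at most $\delta^+$, all of whose realizations realize $p$.
\end{itemize}
\end{enumerate}
\end{defn}

Thus $R(h)$ is the set of points at which clause (ii) applies.
Being a history is decided in $V[h]$.
For histories with top below an inaccessible $\lambda$, the definition refers, up to isomorphism, only to objects of rank below $\lambda$.
Hence $P_\lambda$ depends only on $V_{\lambda+1}$, $S\cap\lambda$ and $E\cap\lambda$.
In particular, the ultrapower by a normal measure on $\lambda$ computes $P_\lambda$ correctly.

Conditions with the same stem are compatible, so $P_\lambda$ is $\lambda^+$-c.c.
It has size at most $\lambda^+$.
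It follows by induction that a history $h$ with top $\delta>0$ realizes a stem of size at most $\delta^+$, and that $\delta^+$ is a cardinal in $V[h]$.
This stem can be taken in $V_\lambda$ for any inaccessible $\lambda>\delta$.

\begin{lemma}\label{generic}
Let $\lambda$ be suitable.
\begin{enumerate}
\item For each $V$-generic $G\subseteq P_\lambda$ there is a union $h^G\in V[G]$ of a chain of histories such that $\dom(h^G)$ is a club in $\lambda$ and $G$ is the set of conditions satisfied by $h^G$.
In particular, $V[G]=V[h^G]$.
\item If $(p,N)\in P_\lambda$ and $h$ realizes $p$, then there is a $V$-generic $G$ such that $(p,N)\in G$ and $h\sqsubseteq h^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a condition $(p,N)$ with $p=(Q,\dot h)$.
If $b,b'\in\RO(Q)$ are disjoint and nonzero, then $(p|b,N)$ and $(p|b',N)$ are incompatible, because a realization determines its filter.
If $\Delta\subseteq\RO(Q)$ is dense, then $\{(p|b,N)\mid b\in\Delta\}$ is predense below $(p,N)$.
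Indeed, given $(q,N')\leq(p,N)$, any realization of $q$ restricts to a realization of some $p|b$ with $b\in\Delta$, and we refine $q$ accordingly.
So $b\mapsto(p|b,N)$ is a complete embedding into $P_\lambda$ below $(p,N)$.
If $(p,N)\in G$, we therefore obtain a generic filter on $\RO(Q)$ and a realization $h^p$ of $p$.
Every realization of $p$ arises in this way from some $G$.

Suppose $(q,N')\leq(p,N)$ are both in $G$.
If $h^q$ restricts to a realization of $p|b$, then by refinement some $(q|b',N')\in G$ extends $(p|b,N)$.
So $h^p$ realizes $p|b$.
Hence $h^p\sqsubseteq h^q$.
Let $h^G$ be the union of all the $h^p$.
This gives (2), and $h^G$ satisfies every member of $G$.
Its domain is closed.
It is unbounded by density, since any larger point of $S$ can be appended by clause (i).

Finally, suppose that $h^G$ satisfies $(p,N)$.
By density, there is $(q,N')\in G$ with $N\subseteq N'$ and $\tp(q)\geq\tp(p)$.
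Then $h^q$ satisfies $(p,N)$.
By refinement, some $(q|b,N')\in G$ extends $(p,N)$.
\end{proof}

It is convenient to use histories in place of stems.
A \emph{pair} for $P_\lambda$ is $(h,N)$, where $h$ is a history with top below $\lambda$ and $N\in\JJ_\lambda$.
\begin{itemize}
\item $(k,N')\leq(h,N)$ means that $h\sqsubseteq k$, $N\subseteq N'$, and $k$ avoids $N$ above $\tp(h)$.
\item A generic $G$ \emph{follows} $(h,N)$ if $h\sqsubseteq h^G$ and $h^G$ avoids $N$ above $\tp(h)$.
\item $(h,N)$ \emph{meets} an open set $D\subseteq P_\lambda$ if $(p,N)\in D$ for some stem $p$ realized by $h$.
\end{itemize}
By Lemma \ref{generic}, every pair is followed by some $G$, and such a $G$ contains $(p,N)$ for every stem $p\in V_\lambda$ realized by $h$.
By refinement, if a pair meets $D$, then so does every stronger pair.

For $e=(p,N)\in P_\lambda$ and a realization $h$ of $p$, define in $V[h]$
\[
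e/h=\{(q,N')\leq e\mid q\text{ has a realization which end-extends }h\}.
\]
By Lemma \ref{generic}(2), this is the usual quotient forcing.
Its $V[h]$-generic filters correspond exactly to the $V$-generic $G\subseteq P_\lambda$ which follow $(h,N)$.
We mark it by $R(h^G)\setminus(\tp(h)+1)$.

\begin{prop}{\textbf{(The inductive assumptions)}}\label{properties}
Let $\lambda$ be suitable.
\begin{enumerate}
\item[$(A_\lambda)$] Let $D\subseteq P_\lambda$ be dense open, $N\in\JJ_\lambda$ and $\delta\in S\cap\lambda$.
There are $\beta<\lambda$ and $N'\in\JJ_\lambda$ with the following property.
Over every history $h$ with top $\delta$ there is a $\delta^+$-tame block of rank less than $\beta$, each of whose realizations $k$ is a history such that $(k,N')\leq(h,N)$ and $(k,N')$ meets $D$.
\item[$(B_\lambda)$] If $\theta$ is a successor cardinal and $\lambda\in S_\theta$, then every quotient $e/h$ of $P_\lambda$ is $\theta$-tame in $V[h]$.
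This holds even if Cut may play all sets which are $\theta$-null below $\lambda$.
\item[$(C_\lambda)$] If $\lambda$ is rich and $G\subseteq P_\lambda$ is generic, then every sequence of ordinals of length less than $\lambda$ in $V[G]$ belongs to $V[h^G_\delta]$ for some $\delta<\lambda$.
\end{enumerate}
\end{prop}

The proof occupies the next three sections.

\section{The Prikry property along a Magidor sequence}\label{prikry}

In this section we construct histories of kind (iii).
Fix a history $h^*$ and put $W=V[h^*]$.
Let $\theta$ be an uncountable cardinal which is regular in $W$, and let $\alpha\in S_\theta$ be above $\tp(h^*)$.
Since $W$ is an extension by a forcing of size less than $\alpha$, Fact \ref{magidor} applies in $W$.
We take $A$ to be the part of $S\cap\alpha$ above $\theta$ and $\tp(h^*)$, and we work in $W[m]$.
Note that $2^{\gamma_i}=\gamma_i^+$ holds in $W$ and in $W[m_i]$.

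Given a block with a winning strategy, we enlarge its forcing by adjoining the positions.
Positions are ordered by extension, and a condition $q$ of the block lies below a position $t$ iff $q\in[t]$.
The original forcing is dense in the enlarged one.
The positions will serve as direct extensions.

\begin{defn}{\textbf{(Towers)}}
A \emph{tower} of length $\eta<\theta$ consists of forcings $\II_i$ and $\II_i$-names $\dot h^i$ for $i\leq\eta$, and $\II_i$-names $\dot B_i,\dot\sigma_i$ for $i<\eta$, with the following properties.
We write $g_i$ for the $\II_i$-generic filter.
\begin{enumerate}
\item $\II_0$ is trivial and $h^0=(h^*)^\frown\gamma_0$.
It is forced that $h^i$ is a history with top $\gamma_i$ which end-extends the earlier ones, that $\gamma_i\notin R(h^i)$, and that $V[h^i]=W[m_i][g_i]$.
\item It is forced that $B_i$ is a block over $h^i$ of rank less than $\gamma_{i+1}$ whose realizations are histories, and that $\sigma_i\in V[h^i]$ is a winning strategy on $B_i$ for the game of length $\gamma_i^+$.
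If $k$ is the generic realization of $B_i$, then $h^{i+1}=k^\frown\gamma_{i+1}$.
\item $\II_l$ is the full support iteration of the enlarged forcings $\dot B_i$ for $i<l$, restricted to those conditions $r$ such that $r\res i$ forces $r(i)$ to be a position for all but finitely many $i$.
\end{enumerate}
A condition $r$ is \emph{pure} on a set of coordinates if $r\res i$ forces $r(i)$ to be a position for all $i$ in that set.
It is \emph{pure} if this holds for all coordinates.
\end{defn}

We choose names so that $\II_i$ and $\dot h^i$ have rank less than $\gamma_{i+1}$.
Then the tower up to stage $i$ belongs to $W[m_i]$, and $W[m][g_i]$ has the same sets of rank less than $\gamma_{i+1}$ as $V[h^i]$.
In particular, $\gamma_i^+$ is regular and $\sigma_i$ is still winning in $W[m][g_i]$.
Since $\gamma_{i+1}$ is inaccessible, we also have $|\II_{i+1}|<\gamma_{i+1}$.
For limit $\eta$ we have $|\II_\eta|\leq\gamma_\eta^+$.

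At a successor stage, clause (1) follows from clause (2).
At a limit stage $\eta$, the forcing $\II_\eta$ is determined by the earlier data, and only $\dot h^\eta$ has to be supplied.
The next lemma does not depend on $\dot h^\eta$.
As usual, over $g_i$ the rest of $\II_\eta$ is an iteration of the same form.
The proof of (2) is the standard one for iterations of Prikry-type forcings; compare \cite{gitik99,handbook}.

\begin{lemma}\label{prikrylemma}
Let $i<\eta$, and let $r\in\II_\eta$ be pure on $[i,\eta)$, with $r\res i\in g_i$.
The following hold in $W[m_\eta][g_i]$.
\begin{enumerate}
\item The pure extensions of $r\res[i,\eta)$ are $\gamma_i^+$-closed.
\item Every statement is decided by one of them.
\item For every $\gamma_i^+$-null set $N$, one of them forces that the marks of all the blocks $B_l$ with $i\leq l<\eta$ are disjoint from $N$.
\end{enumerate}
Hence the rest of the iteration below $r$, marked by the union of these marks, is $\gamma_i^+$-tame.
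\end{lemma}

\begin{proof}
For (1), take unions of positions in each coordinate.
This is possible because $\gamma_l^+\geq\gamma_i^+$ is regular at stage $l$.
For (3), append the move $N$ in each coordinate.

For (2), assume $i=0$ to simplify notation, and fix a statement $\varphi$.
For $l\leq\eta$, let $\psi_l^+$ be the statement about $\II_l$ that some pure extension of $r\res[l,\eta)$ forces $\varphi$.
Define $\psi_l^-$ likewise with $\neg\varphi$.
Obtain $r^*$ from $r$ by appending to each $r(l)$ the two moves $\psi_{l+1}^+$ and $\psi_{l+1}^-$.
Then $r^*(l)$ is forced to decide both.

Let $l$ be least such that some $s\leq r^*\res l$ forces $\psi_l^+$ or forces $\psi_l^-$.
There is such an $l$, since $l=\eta$ works.
Say $s\Vdash\psi_l^+$.

If $l$ is a limit, take $l'<l$ such that $s$ is pure on $[l',l)$.
Then $s\res[l',l)$, followed by a name for a witness to $\psi_l^+$, shows that $s\res l'\Vdash\psi_{l'}^+$.
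If $l=l'+1$, then $s\res l'$ forces that $r^*(l')$ decides $\psi_l^+$ positively, since $s(l')$ extends it.
Again $s\res l'\Vdash\psi_{l'}^+$.
Both cases contradict minimality, so $l=0$, which is (2).

For the last assertion, Choose maintains a decreasing sequence of pure conditions.
\end{proof}

\begin{lemma}\label{limit}
An increasing sequence of towers whose lengths are cofinal in a limit ordinal $\eta<\theta$ extends to a tower of length $\eta$.
\end{lemma}

\begin{proof}
Put $\gamma=\gamma_\eta$.
Fix in $W[m_\eta]$ an injection of $\II_\eta$ into $\gamma^+$.
Let $h^\eta$ be $\bigcup_{i<\eta}h^i$, with the point $\gamma$ added.
As the label of $\gamma$, take a nonempty subset of $\gamma^+$ which codes $m_\eta$ and the image of $g_\eta$.
Then $h^\eta$ is a trace, $\gamma\notin R(h^\eta)$, and $V[h^\eta]=W[m_\eta][g_\eta]$.
This model is an extension of $V$ by a forcing of size at most $\gamma^+$.
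Two parts of Definition \ref{history}(iii) remain to be checked.

\emph{$\gamma^+$ is preserved.}
Work over $W[m_\eta]$, where $\gamma$ is singular and $\gamma^+$ is a cardinal.
If $\gamma^+$ can be collapsed, then some $r$ forces that $\dot f:\mu\to\gamma^+$ is cofinal, for some $\mu<\gamma$.
Choose $i<\eta$ such that $\gamma_i>\mu$ and $r$ is pure on $[i,\eta)$.
Pass to the extension by a generic $g_i$ containing $r\res i$.
As $|\II_i|<\gamma$, this preserves $\gamma^+$.

Build a decreasing sequence of pure conditions, with one step for each $(\xi,l)\in\mu\times[i,\eta)$.
At step $(\xi,l)$, replace the part of the current condition on $[l,\eta)$ by an $\II_l$-name for a pure extension of it, which decides $\dot f(\xi)$ whenever some pure extension does.
Let $\tau_{\xi,l}$ be an $\II_l$-name for the decided value, or for $0$ if there is none.
There are fewer than $\gamma_i^+$ steps, so there is a pure lower bound $r^*$.

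Suppose that $s\leq r^*$ decides $\dot f(\xi)$.
Take $l$ such that $s$ is pure on $[l,\eta)$.
Then $s\res l$ forces that a deciding extension existed at step $(\xi,l)$, so $s\Vdash\dot f(\xi)=\tau_{\xi,l}$.
Each $\tau_{\xi,l}$ has fewer than $\gamma$ possible values.
Thus $r^*$ forces $\rge(\dot f)$ into a set of size at most $\gamma$, a contradiction.

\emph{Condition $(*)$ holds.}
Let $p$ be a type realized by $h^\eta$, and let $\theta'<\gamma$.
Take $r\in g_\eta$ forcing that $\dot h^\eta$ realizes $p$.
Choose $i<\eta$ such that $\gamma_i>\theta'$ and $r$ is pure on $[i+1,\eta)$.

The model $V[h^{i+1}]=W[m_i][g_{i+1}]$ is an extension of $W$ by a forcing of size less than $\gamma_{i+1}$.
By Fact \ref{magidor}(3), the product lemma and Lemma \ref{tame}(3), $W[m_\eta][g_{i+1}]$ is an extension of $V[h^{i+1}]$ by a $\gamma_{i+1}$-measured forcing $\MM'$ of size at most $\gamma^+$.

By Lemma \ref{prikrylemma}, this extension contains a $\theta'$-tame forcing of size at most $\gamma^+$ which adds a realization $k\sqsupseteq h^{i+1}$ of $p$ and is marked by $R(k)\setminus(\gamma_{i+1}+1)$.
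It is the rest of the iteration below $r$.
Some condition in $\MM'$ forces that such a forcing exists.
Below this condition, Lemma \ref{tame}(1) and reduction give the required block over $h^{i+1}$.
So $\rho=\gamma_{i+1}$ witnesses $(*)$.
\end{proof}

\section{The cardinal behavior of histories}\label{cardinals}

\begin{prop}\label{preserve}
Let $h$ be a history, and assume $(C_\rho)$ for all $\rho\in R(h)$.
\begin{enumerate}
\item Every subset of an ordinal $\mu$ in $V[h]$ belongs to $V[h_\mu]$.
\item Every $V$-regular cardinal which is not a limit point of $\dom(h)$ is regular in $V[h]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We induct on $\delta=\tp(h)$, and we may assume $\mu<\delta$.
It suffices to show that each $x\subseteq\mu$ in $V[h]$ lies in $V[h_\rho]$ for some $\rho<\delta$.
This is trivial in case (i) of Definition \ref{history}.
In case (ii) it follows from $(C_\delta)$.

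In case (iii), suppose that it fails for $x$.
By refinement, $h$ realizes a type $p$ of size at most $\delta^+$ which forces that its realization $\dot h$ has top $\delta$ and that some $\dot x\subseteq\mu$ lies in no $V[\dot h_\rho]$ with $\rho<\delta$.
Apply $(*)$ with $\theta>\mu$ to get a $\theta$-tame block over some $h_\rho$ whose realizations $k$ realize $p$.
Each such $k$ gives a value $x_k$ of $\dot x$.
Let Cut play the statements $\xi\in x_k$ for $\xi<\mu$.
A common element of the selections forces $x_k\in V[h_\rho]=V[k_\rho]$, contrary to the choice of $p$.

(2) Let $\mu$ be such a cardinal.
By (1), it suffices to show that $\mu$ is regular in $V[h_\mu]$.
This model is $V$, or else it is $V[h_\delta]$ for the largest limit point $\delta<\mu$ of $\dom(h)$.
The latter is an extension by a forcing of size at most $\delta^+$ in which $\delta^+$ remains a cardinal, and hence regular.
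So all regular cardinals above $\delta$ remain regular.
\end{proof}

\section{The induction step}\label{induction}

Fix a suitable $\lambda$, and assume Proposition \ref{properties} for all smaller suitable cardinals.
By Proposition \ref{preserve}, successor cardinals of $V$ remain regular in $V[h]$ for every history $h$ with top below $\lambda$.

The first lemma is where the side conditions are used.

\begin{lemma}\label{lemmaA}
$(A_\lambda)$ holds.
\end{lemma}

\begin{proof}
Fix $D$, $N$ and $\delta$, and put $\theta=\delta^+$.
Let $\DD$ be the set of stems $p$ such that
\begin{itemize}
\item $(p,N_p)\in D$ for some $N_p$, which we fix, and
\item every realization of $p$ has $\delta$ in its domain and avoids $N$ above $\delta$.
\end{itemize}
Let $k$ be a history with $\delta\in\dom(k)$ and $\tp(k)<\lambda$.
Call $k$ \emph{good} if there is a $\theta$-tame block over $k$, of rank less than $\lambda$, each of whose realizations realizes a member of $\DD$.
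By composition, $k$ is good as soon as some $\theta$-tame block over $k$ of rank less than $\lambda$ has only good realizations.
Call $k$ \emph{minimal} if it is good, $\tp(k)>\delta$, and no proper initial segment of $k$ is good.
Let $Z\in V$ be the set of ordinals which are tops of minimal histories in some generic extension.

\begin{claim}\label{claim1}
If $k$ is minimal, then $\tp(k)\in R(k)$. In particular, $Z\subseteq E$.
\end{claim}

\begin{proof}
If the top of $k$ is isolated, then the one-point block which appends it shows that the preceding initial segment is good.
If it is of kind (iii), use refinement to find a type as in $(*)$ which is realized by $k$ and has only good realizations.
Then $(*)$, applied with $\theta$, shows that a proper initial segment of $k$ is good.
\end{proof}

\begin{claim}\label{claim2}
$Z$ is $\theta$-null below $\lambda$.
\end{claim}

\begin{proof}
For $\rho\in Z$, use Claim \ref{claim1} to choose $e_\rho=(q_\rho,N_\rho)\in P_\rho$ with $\tp(q_\rho)\geq\delta$ which forces that $(h^G)^\frown\rho$ is minimal.
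By Lemma \ref{generic}(2), every realization of $q_\rho$ is a proper initial segment of a minimal history.
So it has $\delta$ in its domain and is not good.
Let $\alpha\in S_\theta\cap\lambda$.

Suppose first that $\alpha\in Z$, and let $k$ realize $q_\alpha$.
By $(B_\alpha)$, the quotient $e_\alpha/k$ is $\theta$-tame.
It remains so when $\alpha$ is added to its mark, because no $\theta$-null set contains $\alpha$.
With the name for $(h^G)^\frown\alpha$, it reduces to a $\theta$-tame block with only good realizations.
So $k$ is good, a contradiction.

Suppose next that $Z\cap\alpha\in U$ for a normal measure $U$ on $\alpha$.
As $q_\rho\in V_\rho$, there are $Y\in U$ and a stem $q$ such that $q_\rho=q$ for all $\rho\in Y$.
The function $\rho\mapsto e_\rho$ represents a condition $e\in P_\alpha$ with stem $q$.
Let $k$ realize $q$, and lift $U$ to $V[k]$.
Then $\rho\mapsto e_\rho/k$ represents $e/k$, since the ultrapower computes this quotient correctly.
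By $(B_\alpha)$, there is a winning strategy $\sigma\in V[k]$ on $e/k$.

Let $Q$ be the lottery sum of the forcings $e_\rho/k$ for $\rho\in Y$, where the $\rho$-th summand adds the history $(h^G)^\frown\rho$.
We describe a strategy on $Q$.
\begin{itemize}
\item A move $b\in\RO(Q)$ is a sequence of regular open subsets of the summands.
It therefore represents a regular open subset of $e/k$.
Choose answers as $\sigma$ does.
\item If Cut plays a $\theta$-null set $N_1$, she passes $N_1\cap\alpha$ to $\sigma$.
Since $N_1\cap\alpha\notin U$, almost every $\rho$ is outside $N_1$.
So the automatic selection on $Q$ represents the automatic selection on $e/k$.
\end{itemize}
For $\eta<\theta$, the first $\eta$ selections of $\sigma$ have a common element, represented by some function $\rho\mapsto c_\rho$.
By the completeness of $U$, some $c_\rho$ lies in the first $\eta$ selections on $Q$.
Thus $Q$ reduces to a $\theta$-tame block over $k$ with only good realizations.
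So $k$ is good, again a contradiction.
\end{proof}

Now let $h$ be any history with top $\delta$, and let $p_0\in V_\lambda$ be a stem realized by $h$.
By Claim \ref{claim2}, $N\cup Z\in\JJ_\lambda$, so some generic $G$ follows $(h,N\cup Z)$.
It contains a member of $D$ below $(p_0,N)$, and the stem of this condition is in $\DD$.
Hence some initial segment of $h^G$ is good.
The least good one cannot be minimal, by Claim \ref{claim1} and the fact that $h^G$ avoids $Z$ above $\delta$.
Therefore $h$ is good.

Up to isomorphism there are fewer than $\lambda$ stems with top $\delta$ and size at most $\delta^+$, and each of them forces its realization to be good.
As $\lambda$ is inaccessible, there is a single $\beta<\lambda$ such that every $h$ has a witnessing block of rank less than $\beta$ whose realizations realize members of $\DD\cap V_\beta$.
This $\beta$ and $N'=N\cup\bigcup\{N_p\mid p\in\DD\cap V_\beta\}$ are as required.
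\end{proof}

Fix functions $\beta(D,N,\delta)$ and $N'(D,N,\delta)$ in $V$ which witness $(A_\lambda)$.
The proofs of $(B_\lambda)$ and $(C_\lambda)$ share the following setting.
\begin{itemize}
\item $\theta$ is a successor cardinal, $\alpha\in S_\theta$ and $\alpha\leq\lambda$.
\item In $V$, $X\prec H(\chi)$ for a large regular $\chi$, $X\cap\lambda=\alpha$, and $X$ is closed under sequences of length less than $\alpha$.
It contains $\lambda$, $P_\lambda$, $\JJ_\lambda$ and the two functions above.
\item $(h^*,N^*)$ is a pair with $\tp(h^*)<\alpha$ and $N^*\in X$.
\end{itemize}
Form $W=V[h^*]$ and $W[m]$ as in Section \ref{prikry}.

In $W[m]$, a \emph{state} is a triple $(\TT,r,N)$, where $\TT$ is a tower of some length $\eta<\theta$, $r\in\II_\eta$ is pure, and $N\in\JJ_\lambda\cap X$.
A state $(\TT',r',N')$ of length $\eta'$ \emph{extends} it if $\TT'$ extends $\TT$, $r'\res\eta\leq r$, and $\II_{\eta'}$ forces $(h^{\eta'},N')\leq(h^\eta,N)$.
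The \emph{initial state} consists of the tower of length $0$, the empty condition and $N^*$.

\begin{lemma}\label{states}
In $W[m]$:
\begin{enumerate}
\item Every decreasing sequence of states of length less than $\theta$ has a lower bound.
\item Let $D\in X$ be a dense open subset of $P_\lambda$.
Every state has an extension $(\TT,r,N)$ such that $(h^\eta,N)$ is forced to meet $D$, where $\eta$ is the length of $\TT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\theta$ is regular in $W[m]$, the supremum $\eta$ of the lengths is less than $\theta$.
Take the union of the towers, completed by Lemma \ref{limit} if necessary.
Since $\gamma_\eta\notin R(h^\eta)$, the completion adds no point to $R$.
The pure conditions have a pure lower bound by Lemma \ref{prikrylemma}(1).

It remains to cover the third coordinates by one member of $\JJ_\lambda\cap X$.
The model $W[m]$ is an $\alpha^+$-c.c.\ extension of $V$.
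So these coordinates all belong to some $Y\subseteq\JJ_\lambda\cap X$ in $V$ with $|Y|\leq\alpha$.
Enumerate $Y$ in $V$ in order type at most $\alpha$.
Since $\cf(\alpha)=\theta$ in $W[m]$, they belong to an initial segment $Y_0$ of length less than $\alpha$.
Then $Y_0\in X$, and $\bigcup Y_0\in\JJ_\lambda\cap X$.

(2) Start with a state of length $\eta_0$ and third coordinate $N_0$.
The function $\delta\mapsto\beta(D,N_0,\delta)$ is in $X$, so it maps $S\cap\alpha$ into $\alpha$.
Its closure points form a club of $\alpha$ in $V$.
By Fact \ref{magidor}(1), there is $i\geq\eta_0$ with $\beta(D,N_0,\gamma_i)<\gamma_{i+1}$.

Extend the tower to length $i$ by trivial blocks, using Lemma \ref{limit} at limits.
This adds no point to $R$.
Let $\dot B_i$ name the block over $h^i$ given by $(A_\lambda)$, and let $\dot\sigma_i$ name a winning strategy for it.
Extend the pure condition by empty positions, and put $N=N'(D,N_0,\gamma_i)\in X$.
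The resulting state, of length $i+1$, is as required.
\end{proof}

\begin{lemma}
$(B_\lambda)$ holds.
\end{lemma}

\begin{proof}
Let $e=(p,N^*)$ and let $h^*$ realize $p$.
Use the setting above with $\alpha=\lambda$ and $X=H(\chi)$.

Let $b\in W$ be a regular open subset of $e/h^*$.
It has a name with respect to $p$.
So there is a statement $\varphi_b$ of the forcing language of $P_\lambda$ over $V$ such that, for every $G$ following $(h^*,N^*)$, $G$ meets $b$ iff $\varphi_b$ holds in $V[G]$.
Let $D_b\in V$ be the set of conditions deciding $\varphi_b$.

We first describe a rule $\sigma\in W[m]$ for answering moves from $W$.
Choose maintains a decreasing sequence of states below the initial one, using Lemma \ref{states}(1) at limits.
\begin{itemize}
\item If Cut plays $b$, she passes to a state $(\TT,r,N)$ of some length $\eta$ such that $(h^\eta,N)$ is forced to meet $D_b$.
For each value of $h^\eta$, all $G$ following $(h^\eta,N)$ then agree on $\varphi_b$.
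By Lemma \ref{prikrylemma}(2), she extends $r$ purely to decide this common truth value, and she selects accordingly.
\item Suppose Cut plays a set $N_1$ which is $\theta$-null below $\lambda$, and the current state is $(\TT,r,N)$, of length $\eta$.
The set $N_1\cap\gamma_\eta$ is $\gamma_0^+$-null.
By Lemma \ref{prikrylemma}(3), she extends $r$ purely to force that $h^\eta$ avoids $N_1$ above $\tp(h^*)$.
She also replaces $N$ by $N\cup N_1$.
\end{itemize}
After fewer than $\theta$ rounds, take a lower bound $(\TT,r,N)$ of the states, of length $\eta$.
Take a generic $g_\eta$ containing $r$, and then a $V$-generic $G$ following $(h^\eta,N)$.
This $G$ gives a $W$-generic filter on $e/h^*$ which meets every selection made so far.
Hence these selections have a common element, provided that their sequence lies in $W$.

Now work in $W$.
Fix a $\theta$-complete ultrafilter $u$ on $\RO(\MM)$ and a name $\dot\sigma$ for the rule.
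Choose selects $b$ iff the statement that $\dot\sigma$ selects $b$, given the earlier moves, belongs to $u$.
After fewer than $\theta$ rounds, some condition of $\MM$ forces that $\dot\sigma$ has made the same selections as she has.
So they have a common element.
\end{proof}

\begin{lemma}
$(C_\lambda)$ holds.
\end{lemma}

\begin{proof}
Let $\dot f$ name a function from $\mu<\lambda$ into the ordinals, and let $(p,N^*)\in P_\lambda$.
For $\xi<\mu$, let $D_\xi$ be the set of conditions deciding $\dot f(\xi)$.
Fix a successor cardinal $\theta$ with $\mu<\theta<\lambda$.

Build a continuous chain $\langle X_\nu\mid\nu<\lambda\rangle$ of elementary submodels of $H(\chi)$ of size less than $\lambda$, with $\mathcal P(X_\nu)\subseteq X_{\nu+1}$.
Let $X_0$ contain $p$, $N^*$, each $D_\xi$ and the parameters required in the setting.
As $\lambda$ is rich, there is $\alpha\in S_\theta\cap\lambda$ with $X_\alpha\cap\lambda=\alpha$ and $|X_\nu|<\alpha$ for $\nu<\alpha$.
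Since $\alpha$ is regular, $X=X_\alpha$ is closed under sequences of length less than $\alpha$.

Let $h^*$ realize $p$.
Starting from the initial state, apply Lemma \ref{states} to each $D_\xi$ in turn, take a lower bound, and force with its tower.
We obtain a pair $(k,N)\leq(h^*,N^*)$ which meets every $D_\xi$.
By refinement, there is a stem $q$ such that $(q,N)\leq(p,N^*)$ and $(k',N)$ meets every $D_\xi$ for every realization $k'$ of $q$.

Suppose $(q,N)\in G$, and put $k'=h^G_{\tp(q)}$.
For each $\xi$, the value $f(\xi)$ is the one decided by any $(q',N)\in D_\xi$ such that $k'$ realizes $q'$.
So $f\in V[k']$.
\end{proof}

This completes the proof of Proposition \ref{properties}.

\section{The main forcing $P_\kappa$}\label{mainforcing}

Suppose that $\kappa$ is rich.
Let $G\subseteq P_\kappa$ be generic, and put $C=\dom(h^G)$.

\begin{thm}\label{inaccessible}
In $V[G]$, $\kappa$ is inaccessible, $C\subseteq S$ is a club in $\kappa$, and every $V$-regular cardinal outside $\lim(C)$ is regular.
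All cardinals are preserved.
\end{thm}

\begin{proof}
By $(C_\kappa)$, every sequence of ordinals of length less than $\kappa$ lies in some $V[h^G_\delta]$, and this is an extension by a forcing of size less than $\kappa$.
So $\kappa$ is inaccessible.
By Proposition \ref{preserve}, the $V$-regular cardinals in $\kappa\setminus\lim(C)$ remain regular.
Those above $\kappa$ remain regular by the chain condition.
No successor cardinal belongs to $C$, so all cardinals are preserved.
\end{proof}

For $E=\emptyset$ the forcing has size $\kappa$, and this recovers the theorem of \cite{gj} under GCH.
For larger $E$ we can extend measures.

\begin{thm}\label{measure}
Suppose that $\kappa\in S_\theta$ whenever $0<\theta<\kappa$.
Let $U$ be a normal measure on $\kappa$ such that $E\in U$ and $U\cap\JJ_\kappa=\emptyset$.
Then $U$ extends to a normal measure in $V[G]$.
\end{thm}

\begin{proof}
Let $j:V\to M$ be the ultrapower by $U$.
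We apply the preceding sections inside $M$, to $j(\kappa)$, $j(S)$ and $j(E)$.
The forcing $P_\kappa$ is the same in $M$, and $\kappa\in j(E)$.
So $h=(h^G)^\frown\kappa$ is a history in the sense of $M$, and $M[h]=M[G]$.
Let $p\in M$ be a stem realized by $h$ such that $e=(p,\emptyset)\in j(P_\kappa)$.

By elementarity, $j(\kappa)$ belongs to the set $j(S)_{\kappa^+}$ of $M$.
By $(B_{j(\kappa)})$, there is a winning strategy $\sigma\in M[G]$ for the game of length $\kappa^+$ on $e/h$.
If $N\in\JJ_\kappa$, then $j(N)$ is $\theta$-null below $j(\kappa)$ for some $\theta<\kappa$.
So $j(N)$ is a legal move.

By GCH and the chain condition, there are $\kappa^+$ nice $P_\kappa$-names $\dot X$ for subsets of $\kappa$.
In $V$, list these names together with the members $N$ of $\JJ_\kappa$ in order type $\kappa^+$.
Let Cut play the corresponding statements $\kappa\in j(\dot X)$ and sets $j(N)$.
Since ${}^\kappa M\subseteq M$, every proper initial segment of this sequence of moves is in $M[G]$.
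So $\sigma$ answers all of them.

\begin{claim}
For every $(q,N)\in G$ and $\eta<\kappa^+$, there is an $M$-generic $G^*\subseteq j(P_\kappa)$ which contains $j((q,N))$ and in which the first $\eta$ selections hold.
\end{claim}

\begin{proof}
Increase $\eta$ so that $j(N)$ is among the first $\eta$ moves.
Let $G^*$ come from a generic filter on $e/h$ containing a common element of the first $\eta$ selections.
Then $h\sqsubseteq h^{G^*}$, and $h^{G^*}$ avoids $j(N)$ above $\kappa$.
Also $h^G$ satisfies $(q,N)$, and $j(N)\cap(\kappa+1)=N$ because $N\notin U$.
So $h^{G^*}$ satisfies $(q,j(N))=j((q,N))$.
By Lemma \ref{generic}(1), this condition is in $G^*$.
\end{proof}

Call $\dot X$ \emph{accepted} if $\sigma$ selects $\kappa\in j(\dot X)$.
Suppose that $\dot X$ is accepted and $\dot X^G\subseteq\dot Y^G$.
Apply the claim to a condition in $G$ forcing this inclusion, with $\eta$ beyond both moves.
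It shows that $\dot Y$ is accepted.
Hence acceptance depends only on $\dot X^G$, and
\[
U^*=\{\dot X^G\mid\dot X\text{ is accepted}\}
\]
is closed upwards.
The same argument shows that $U^*$ is an ultrafilter extending $U$.

Finally, let $\langle X_\xi\mid\xi<\kappa\rangle\in V[G]$ be a sequence of members of $U^*$.
Choose in $V$ a sequence of nice names $\dot X_\xi$ for them and a nice name $\dot X$ for their diagonal intersection.
Apply the claim with $\eta$ beyond all the corresponding moves.
In $M[G^*]$, $\kappa$ belongs to the value of $j(\dot X_\xi)$ for every $\xi<\kappa$.
So it belongs to the value of $j(\dot X)$, and $\dot X$ is accepted.
Thus $U^*$ is normal.
As it also contains the final segments of $\kappa$, it is $\kappa$-complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \eqref{reflect}, $\kappa$ is rich.
Let $E$ be the set of all rich members of $S$.
The richness of $\kappa$ is seen by the ultrapower by each $U_i$, so $E\in U_i$.

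Suppose $N\in U_i$ and $0<\theta<\kappa$.
Take $l<\kappa$ above $i$ and $\theta$.
The ultrapower by $U_l$ contains $U_i$.
So for $U_l$-almost all $\alpha$, we have $\alpha\in S_\theta$ and $N\cap\alpha$ belongs to a normal measure on $\alpha$.
Thus $N$ is not $\theta$-null, and $U_i\cap\JJ_\kappa=\emptyset$.
Theorems \ref{inaccessible} and \ref{measure} now give (1)--(3).

If $U_\kappa$ is also given, take instead
\[
E=\{\lambda\in S\mid\lambda\in S_\theta\text{ whenever }0<\theta<\lambda\}.
\]
Its members are rich by \eqref{reflect}.
Also $E\in U_\kappa$, since $\langle U_i\mid i<\kappa\rangle$ belongs to the ultrapower by $U_\kappa$.
Every $\lambda\in E$ above $\theta$ is in $S_\theta$, so a $\theta$-null set is contained in $\theta+1$.
Hence $\JJ_\kappa$ consists of bounded sets.
It follows that $P_\kappa\subseteq V_\kappa$ and $U_\kappa\cap\JJ_\kappa=\emptyset$.
Apply Theorems \ref{inaccessible} and \ref{measure} again.
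\end{proof}

\section{The optimal assumptions}\label{optimal}

We use the following facts about the core model; see \cite{mitchell87,mitchellhb}, and \cite{schindler} for (2).

\begin{fact}\label{core}
Assume that there is no inner model with $o(\alpha)=\alpha^{++}$.
\begin{enumerate}
\item $K$ satisfies GCH and is unchanged by set forcing.
\item If $j$ is the ultrapower embedding of the universe into $M$ by a normal measure, then $j\res K:K\to K^M$ is the limit map of an iteration of $K$ by its normal measures, with increasing critical points.
\item If $\nu$ is a singular strong limit cardinal of uncountable cofinality $\tau$, and $\nu$ is regular in $K$, then $o^K(\nu)\geq\tau$.
\end{enumerate}
\end{fact}

Assume the hypotheses of Theorem \ref{optthm}.
Let $W$ be a set-generic extension of $V=K$ in which $\kappa$ is measurable and contains a club $C$ of $K$-regular cardinals.
Thinning out $C$, we may assume that its members are strong limit cardinals in $W$.
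Let $j:W\to M$ be the ultrapower by a normal measure on $\kappa$, and put $K'=K^M$.
For $\rho\leq j(\kappa)$, let
\[
H(\rho)=\{j(f)(a)\mid f\in K,\ f:[\kappa]^{<\omega}\to\kappa,\ a\in[\rho]^{<\omega}\}.
\]
Note that $\rho\subseteq H(\rho)$.
The case $\lambda=j(\kappa)$ of the next lemma is Gitik's lower bound \cite{gitik99}.

\begin{lemma}\label{lower}
Let $\lambda\in(\kappa,j(\kappa)]$ be regular in $M$, with $j(C)\cap\lambda$ unbounded in $\lambda$.
Suppose that $\lambda=j(\kappa)$, or that $\lambda\in H(\rho_0)$ for some $\rho_0<\lambda$.
Then $o^{K'}(\lambda)\geq\kappa$.
\end{lemma}

\begin{proof}
Since $M$ is closed under $\kappa$-sequences, $\cf^W(\lambda)>\kappa$.

We first show that $H(\rho)\cap\lambda$ is bounded in $\lambda$ whenever $\kappa\leq\rho<\lambda$.
Suppose not.
Enumerate in $K$ the functions from $[\kappa]^{<\omega}$ to $\kappa$ as $\langle f_\xi\mid\xi<\kappa^+\rangle$, and put
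\[
H_\eta=\{j(f_\xi)(a)\mid\xi<\eta,\ a\in[\rho]^{<\omega}\}\cap\lambda.
\]
For $\eta<\kappa^+$, the set $\{f_\xi\mid\xi<\eta\}$ has size at most $\kappa$ in $K$, so its pointwise image under $j$ is in $K'$.
Hence $H_\eta\in K'$, and it has size at most $|\rho|$ there.
Therefore the ordinals $\sup H_\eta$ are less than $\lambda$.
They form a continuous nondecreasing sequence which is cofinal in $\lambda$.
Every limit point of its range between $\rho$ and $\lambda$ is singular in $K'$.
But one of these points is in $j(C)$, a contradiction.

It follows that $\{\nu<\lambda\mid H(\nu)\cap\lambda=\nu\}$ is a club in $\lambda$.
Suppose that $\beta=o^{K'}(\lambda)<\kappa$, and fix an uncountable $W$-regular $\tau$ with $\beta<\tau<\kappa$.
Choose $\nu\in j(C)$ in this club with $\nu>\kappa$ and $\cf^W(\nu)=\tau$.
If $\lambda<j(\kappa)$, choose it above $\rho_0$.
Then $\cf^M(\nu)=\tau$, so $o^{K'}(\nu)\geq\tau$ by Fact \ref{core}(3) in $M$.

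Write $j\res K=k\circ i$, where $i:K\to K^*$ is the part of the iteration with critical points below $\nu$.
Then $k$ is the identity below $\nu$.
Every element of $K^*$ has the form $i(f)(a)$, with $f\in K$ and $a$ a finite set of these critical points.
So $\rge(k)\cap j(\kappa)=H(\nu)$.
The least element of $\rge(k)\setminus\nu$ is therefore $\lambda$, which means that $k(\nu)=\lambda$.
Hence $o^{K^*}(\nu)=\beta$, and the next step of the iteration applies a measure on $\nu$.
This gives $o^{K'}(\nu)<\beta<\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optthm}]
Theorem \ref{mainthm} shows that (a) implies (c), and that $o(\kappa)\geq\kappa+1$ implies (c) with a forcing of size $\kappa$.
Clearly (c) implies (b).
Assume (b), and use the notation above.
If $o^K(\kappa)<\kappa$, then $o^{K'}(j(\kappa))=o^K(\kappa)<\kappa$, contrary to Lemma \ref{lower}.
So (a) holds.

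Now suppose that $W=K[G]$ for a forcing of size at most $\kappa$, and that $o^K(\kappa)\leq\kappa$.
The first step of the iteration applies a measure on $\kappa$, so $\beta=o^{K'}(\kappa)$ is less than $\kappa$.
Let
\[
Z=\{\lambda\in\lim(C)\mid\lambda\text{ is regular in }W\text{ and }o^K(\lambda)=\beta\}.
\]
Then $\kappa\in j(Z)$, so $Z$ is unbounded in $\kappa$.
Let $p\in G$ force that $\dot Z$ is unbounded.

In $K$, list the conditions below $p$ as $\langle p_\xi\mid\xi<\kappa\rangle$, with each one appearing cofinally often.
Recursively choose $a_\xi<\kappa$ above $\sup_{\zeta<\xi}a_\zeta$ such that some extension of $p_\xi$ forces $a_\xi\in\dot Z$.
The set $A=\{a_\xi\mid\xi<\kappa\}$ is in $K$ and contains none of its limit points.
By density, $A\cap Z$ is unbounded in $\kappa$.

Take $\lambda\in j(A\cap Z)$ above $\kappa$.
It is regular in $M$ and is a limit point of $j(C)$.
Moreover, $\lambda=\min(j(A)\setminus\rho)$ for some $\rho<\lambda$, so $\lambda\in H(\rho+1)$.
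But $o^{K'}(\lambda)=\beta<\kappa$, contrary to Lemma \ref{lower}.
Hence $o^K(\kappa)\geq\kappa+1$.
\end{proof}

\end{document}
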